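# Global Suppression of Modulation Instability with Interference Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that time modulation of a single cosine potential suppresses modulation instability in the complex Ginzburg–Landau equation for every Kerr coefficient $c$ and every diffusion coefficient $d>0$. In a 1D or 2D periodic box, one periodic modulation drives an open dense set of initial fields, with no restriction on size, to a single cycle. This cycle is close to the unit plane wave for a fraction of the time arbitrarily close to one. In an unbounded medium of any dimension with $c>d$, we construct cycles that are stable at all wavenumbers and have mean intensity arbitrarily close to $d/c$. We also show that some loss of intensity is unavoidable on the line for short-period potentials.

---

Modulation instability (MI) breaks a uniform wave in a nonlinear medium into stripes and filaments, and often into turbulence [1,2]. Among other effects, it limits the output of high-power laser amplifiers [3].

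Feedback can stabilize unstable waves of the complex Ginzburg–Landau equation (CGLE) [4–6], but it requires measuring the field. Small-time controllability by multiplicative controls is also known [7], with several spatial profiles, a complex coefficient, and a control that depends on the initial state.

Modulating a real potential needs no measurement. Kumar *et al.* found numerically that a resonant harmonic modulation removes MI [8], and they reached strong nonlinearities by genetic optimization of multifrequency waveforms [9]. Kalmykov *et al.* [10] obtained the waveform by Q-learning. They report successful training for $0<c\le0.8$ and $0\le d\le1$, and they leave open both a general method and the suppression of turbulence. The evidence in [8–10] is numerical and concerns weakly perturbed states.

Here we use the potential of [10] and prove suppression for all $c$ and all $d>0$. In a periodic box the suppression is global, so it covers developed turbulence. To our knowledge, this is the first such result for a modulated potential.

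Our modulation briefly dims the field, filters it while it is weak, and lets it regrow. Several ingredients have precedents: interference between two standing-wave pulses in atom optics [11], spatial differentiation by destructive interference [12], and mode selection during the build-up of a Q-switched laser [13]. Our obstruction to full intensity uses subharmonicity of Lyapunov exponents, an idea due to Herman [14].

We begin with the equation and its Floquet exponents, then construct the pulses and analyse one period of the modulation. The three theorems and their limitations follow.

The model in $n$ dimensions is

$$
\partial_tA=\gamma(1-|A|^2)A+\alpha\Delta A+iVA,\qquad V=4m(t)\sum_{l=1}^n\cos(qx_l),
\tag{1}
$$

where $\gamma=1-ic$, $\alpha=d+i$, $d>0$, and $m$ is real. For $m=0$, perturbations of $A=1$ grow at the rate

$$
\lambda_0(k)=-1-dk^2+\sqrt{1+2ck^2-k^4}=(c-d)k^2+O(k^4),
\tag{2}
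$$

and MI occurs when $c>d$.

A *cycle* is a nonzero solution $A_*$ that has period $2\pi/q$ in each $x_l$ and satisfies $A_*(t+P)=e^{i\omega}A_*(t)$, where $P$ is the period of the potential. Its *mean intensity* $\bar I$ is the space-time average of $|A_*|^2$. Bloch perturbations $\delta A=ae^{ik\cdot x}$, $\delta\bar A=\tilde ae^{ik\cdot x}$ obey

$$
\partial_ta=\alpha(\nabla+ik)^2a+iVa+\gamma\big[(1-2|A_*|^2)a-A_*^2\tilde a\big].
\tag{3}
$$

The equation for $\tilde a$ has conjugated coefficients and the same operator $\nabla+ik$. The monodromy operator $M(k)$ is the propagator over one period followed by $\operatorname{diag}(e^{-i\omega},e^{i\omega})$. It is compact and entire in $k$. The Floquet exponent is $\lambda(k)=P^{-1}\log\operatorname{spr}M(k)$, where spr is the spectral radius. Phase invariance gives $M(0)$ the eigenvalue 1. For real $k$ it suffices to consider the zone $Z=[-q/2,q/2)^n$.

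We use the norm $\|A\|=\sum_k|\hat A_k|$, which is submultiplicative and dominates $\sup|A|$. Let $X_L$ be the space of fields of finite norm with period $L$ in each coordinate, where $q\in(2\pi/L)\mathbb N$. Let $X_q$ be the corresponding space with period $2\pi/q$. The spatial mean is $\Pi A=\langle A\rangle$, and $\Pi^\perp=1-\Pi$. Derivatives of maps are taken over the reals.

Asymptotic statements refer to $q\to\infty$ with the other parameters, including the number of pulses, fixed. Constants $C$ do not depend on $q$. A quantity is *negligible* if it is $O(q^{-j})$ for every $j$.

The building block is a waveform whose transmission vanishes at a prescribed complex wavenumber. Consider the rescaled linear problem

$$
\partial_su=\alpha(\partial_x+i\kappa)^2u+iw(s)\cos x\;u,\qquad u(0)=1.
$$

The mean of $u(S)$ is entire and even in $\kappa$. We write it as $f(\zeta)$, with $\zeta=\kappa^2$.

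**Lemma 1.** *There are $S,r_0,C>0$ such that, for every complex $\zeta_*$ with $0<|\zeta_*|\le r_0$, some real $w\in C_c^\infty(0,S)$ with $|w|\le C$ gives*

$$
f(\zeta)=(\zeta-\zeta_*)h(\zeta),\qquad \sup_{|\zeta|\le1}|h|\le C,\qquad |h(0)|\ge1/C.
$$

*Proof.* Start with two ideal kicks, $w=\mu\,\delta(s-1)-\delta(s-1-\sigma)$, and $S>\sigma+2$. The expansion $e^{i\mu\cos x}=\sum_j i^jJ_j(\mu)e^{ijx}$ gives

$$
F(\zeta):=e^{\alpha\zeta S}f(\zeta)=J_0(\mu)J_0(1)+2\sum_{j\ge1}J_j(\mu)J_j(1)e^{-\alpha j^2\sigma}\cosh(2\alpha j\sigma\kappa).
$$

Let $\mu_0$ be the first positive zero of $J_0$, so that $J_0'(\mu_0)=-J_1(\mu_0)\ne0$. For an integer $\ell$, put

$$
\mu=\mu_0+2\nu e^{-2\pi\ell d}\frac{J_1(1)}{J_0(1)},\qquad \sigma=2\pi\ell+\nu',
$$

with $(\nu,\nu')$ in the closed unit disc $D$ centred at $(1,0)$. Set $B_\ell=2J_1(\mu_0)J_1(1)e^{-2\pi\ell d}$. As $\ell\to\infty$, uniformly on $D$,

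$$
\frac{F(0)}{B_\ell}\to e^{-\alpha\nu'}-\nu,\qquad \frac{F'(0)}{2\alpha^2\sigma^2B_\ell}\to e^{-\alpha\nu'}.
$$

The first limit vanishes in $D$ only at $(1,0)$. This zero is nondegenerate because $\operatorname{Im}\alpha\ne0$. We can therefore fix $\ell$, and then $S$, so that $F(0)$ has nonzero winding number along $\partial D$ and $F'(0)\ne0$ on $D$.

Now replace the delta functions by narrow nonnegative smooth bumps of unit area. The $j$-th term of the Dyson series for $f$ is bounded by $C(\int|w|)^j/j!$. It is the integral of a continuous function of the ordered times against $w(s_1)\cdots w(s_j)$. Hence $F$ converges to its ideal value as the bumps narrow, uniformly on $D$ and on $|\zeta|\le1$. Both properties above thus hold for some fixed width.

For small $|\zeta_*|$, the function $F(\zeta_*)$ has the same winding number, so it vanishes at some point of $D$. At that point,

$$
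h(0)=\frac{F(\zeta_*)-F(0)}{\zeta_*}=F'(0)+O(\zeta_*).
$$

The upper bound on $h$ follows from the maximum principle. ∎

A *pulse* consists of a free interval ($m=0$) of length $1/q$, the waveform $m=q^2w(q^2t)/4$ of length $S/q^2$, and another free interval of length $1/q$. Its duration is $t_p=O(1/q)$, and $\int|m|\,dt\le C$, so its linear propagator is bounded uniformly in $q$.

The free intervals damp all modes outside $Z$ by a factor $O(e^{-dq/4})$. The waveform couples $k$ only to $k+q\mathbb Z^n$, and the linear problem factorizes over the coordinates. Up to a negligible error, the linear propagator is therefore the Fourier multiplier $\mathcal G$ with symbol

$$
g(k)=e^{\gamma t_p}\prod_{l=1}^ne^{-2\alpha k_l^2/q}f(k_l^2/q^2)\quad\text{on }Z,
$$

and zero elsewhere. By Duhamel's formula, on bounded sets the derivative of the nonlinear pulse map at $A$ is

$$
\mathcal G+O(\|A\|^2/q)+\text{negligible}.
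\tag{4}
$$

Lemma 1 gives $|g(0)|\asymp|\zeta_*|^n$ and, for $k\in Z$,

$$
|g(k)|\le C\Big(|\zeta_*|+\frac1q\Big)^n,\qquad |g(k)|\le C|g(0)|\Big(1+\frac{|k|^2}{q^2|\zeta_*|}\Big)^n.
\tag{5}
$$

For complex $k$ with $|k|\le1$, it gives

$$
g(k)=g(0)\,(1+o(1))\prod_l\Big(1-\frac{k_l^2}{q^2\zeta_*}\Big).
\tag{6}
$$

One period of the modulation has three stages.

1. **Dimming.** Apply at least $2n$ *dimmers*, which are pulses with $\zeta_*=q^{-1/(2n)}$. Each has $\|\mathcal G\|\le C|g(0)|\asymp q^{-1/2}$. Together they reduce a bounded field to $O(q^{-n})$.

2. **Filtering.** Apply *notches*, which are pulses with $\zeta_*=k_*^2/q^2$ and $1/(C\log q)\le|k_*|^2\le C$. Each has $\|\mathcal G\|\le C/q$ and $|g(0)|\ge q^{-2n}(C\log q)^{-n}$. Free waits may be inserted if they keep the field $O(q^{-n})$.

3. **Regrowth.** Set $m=0$ for a time $T$.

For every pulse in this sequence, the error in Eq. (4) is $o(|g(0)|)$.

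We call stages 1 and 2 the *train*. Let $\Psi$ be its nonlinear map and $\Phi$ the map over the whole period. Let $p$ be the product of the zero-mode multipliers in the train: $g(0)$ for each pulse and $e^{\gamma t}$ for each wait of length $t$. Define the dark and bright times by

$$
T_d=\log(1/|p|),\qquad T_b=T-T_d.
$$

When $m=0$, uniform fields evolve by

$$
\varphi_t(z)=z\big[|z|^2+(1-|z|^2)e^{-2t}\big]^{-\gamma/2},
$$

so that

$$
|\varphi_T(py)|^{-2}=1+\big(|y|^{-2}-|p|^2\big)e^{-2T_b}.
\tag{7}
$$

The reaction term has Lipschitz constant $C_0=13|\gamma|$ on the ball $\|A\|\le2$. It also maps constants to constants. Hence a bounded free solution in $X_q$ satisfies

$$
\|\Pi^\perp A(t)\|\le e^{-(dq^2-C)t}\|\Pi^\perp A(0)\|.
\tag{8}
$$

**Lemma 2.** *Work in $X_q$ or $X_L$, and fix $R\ge2$. Suppose that $p\to0$ and $T_b\to\infty$. Suppose also that, uniformly on $\|A\|\le R+1$,*

$$
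\Psi'(A)=p\,(\Pi+o(1)),\qquad \delta e^{3C_0P}\to0,\quad\text{where }\delta=\sup\|\Pi^\perp\Psi(A)\|.
\tag{9}
$$

*Then the following hold for large $q$.*

*(a) There is a cycle $A_*$, even in $x$, with $A_*(0)=1+o(1)$. At time $t$ into stage 3 it equals $\varphi_t(py_*)+O(\delta e^{C_0T})$, where $y_*=1+o(1)$.*

*(b) Every solution with $\|A(0)\|\le R$ converges exponentially either to zero or to $e^{i\theta}A_*(t)$ for a constant $\theta$. The second alternative is an open condition.*

*(c) The complex-linear operator $\Phi'(0)$ has one simple eigenvalue outside the unit circle. The rest of its spectrum is inside.*

*Proof.* Put $y(A)=\Pi\Psi(A)/p$. By (9), $y(A)=\Pi A+o(\|A\|)$, and $y'$ is bounded. Write

$$
\Phi(A)=\varphi_T(py(A))+r(A).
$$

In stage 3 the uniform solution stays in the unit disc. Gronwall's inequality keeps the true solution within $\delta e^{C_0T}$ of it, so $\|r\|\le\delta e^{C_0T}$.

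The field has norm at most 2 after the first pulse. The first and second variational equations therefore give $\|r''\|\le Ce^{2C_0P}$. On $\|A\|\le R$, Taylor's formula gives

$$
\|r'\|\le\frac2s\sup\|r\|+\frac s2\sup\|r''\|\qquad(0<s\le1).
$$

Optimizing in $s$ yields $\|r'\|\le C(\delta e^{3C_0P})^{1/2}=o(1)$. Also $r(0)=0$.

(a) Remove the phase by setting $\hat\Phi=\Phi\,|\Pi\Phi|/\Pi\Phi$. On the ball $\mathcal B=\{\|A-1\|\le1/2\}$, the function $\varphi_T(py(A))$ has bounded derivative. By (7), its modulus tends to 1 in $C^1$. Thus $\hat\Phi\to1$ in $C^1(\mathcal B)$, and $\hat\Phi$ is a contraction of $\mathcal B$. Its fixed point gives the cycle. By uniqueness, this point is even and has period $2\pi/q$.

(b) Write $A_j=\Phi^j(A(0))=z_j+u_j$ with $z_j=\Pi A_j$. For $j\ge1$ we have $\|A_j\|\le2$ and $\|u_j\|=o(1)\|A_{j-1}\|$. If $\|u_j\|\ge|z_j|$ for every $j\ge1$, then $\|A_j\|=o(1)\|A_{j-1}\|$, and the solution decays exponentially.

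Otherwise $\|u_j\|<|z_j|$ for some $j\ge1$. Then $y(A_j)=z_j(1+o(1))$. Equation (7) gives $|\varphi_T(py)|\ge\min(1,|y|e^{T_b})/\sqrt2$, and so

$$
|z_{j+1}|\ge\min(1/2,\,2|z_j|),\qquad \|u_{j+1}\|=o(|z_j|)<|z_{j+1}|.
$$

Iterating, we reach $|z_j|\ge1/2$. The next iterate lies in the interior of $\mathcal B$ up to a phase, which is an open condition. From then on the contraction applies. The phase increments converge geometrically to $\omega$, which gives the constant $\theta$.

(c) We have $\Phi'(0)=Y+o(1)$, where $Y=e^{\gamma T}\Pi\Psi'(0)$ has rank one. Its nonzero eigenvalue $\mu$ satisfies $|\mu|\sim e^{T_b}$, and $\|Y\|\le2|\mu|$. The resolvent

$$
(s-Y)^{-1}=\frac1s+\frac{Y}{s(s-\mu)}
\tag{10}
$$

is uniformly bounded on $|s|=1$. The perturbation therefore preserves the spectral splitting. ∎

We can now state the main result, which concerns the periodic setting of the simulations in [10].

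**Theorem 1.** *Let $n\in\{1,2\}$, $c\in\mathbb R$, and $d,L,\varepsilon>0$. For every sufficiently large $q\in(2\pi/L)\mathbb N$, there are a smooth periodic $m(t)$ and a cycle $A_*$ of Eq. (1) with these properties.*

*(a) During at least a fraction $1-\varepsilon$ of each period, $A_*(\cdot,t)$ is uniformly within $\varepsilon$ of a constant of modulus one.*

*(b) For an open dense set of initial fields in $X_L$, the solution converges exponentially to $e^{i\theta}A_*(t)$ for a constant $\theta$.*

*(c) All remaining solutions decay exponentially to zero. Their initial fields lie in a countable union of $C^1$ submanifolds of real codimension two.*

An exceptional set is unavoidable. A nonzero field that acquires a nontrivial phase factor under translation by $2\pi/q$ keeps this symmetry, so it cannot approach a cycle.

*Proof.* We first obtain a radius $R$ that is independent of the modulation, by the standard energy argument [15]. Every real potential satisfies the power balance

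$$
\tfrac12\tfrac{d}{dt}\langle|A|^2\rangle=\langle|A|^2\rangle-\langle|A|^4\rangle-d\langle|\nabla A|^2\rangle.
\tag{11}
$$

For $t\ge1$ it gives $\langle|A|^2\rangle\le2$ and $\int_t^{t+1}\langle|A|^4+d|\nabla A|^2\rangle\,dt'\le3$. For $n\le2$ we have $\|\nabla A\|_{L^4}^2\le C\|\nabla A\|_{L^2}\|\Delta A\|_{L^2}$. Hence, when $m=0$,

$$
\tfrac{d}{dt}\|\nabla A\|_{L^2}^2\le C\big(1+\|A\|_{L^4}^4\big)\|\nabla A\|_{L^2}^2.
$$

A smooth potential adds only a multiple of $\|A\|_{H^1}^2$, so all solutions are global. In a free stage of length at least 3, the uniform Gronwall lemma gives a universal $H^1$ bound. The cubic term is then bounded in $L^2$, and parabolic smoothing gives a bound in $H^{3/2}\subset X_L$. Thus every solution has $\|A(P)\|\le R$, where $R\ge2$ depends only on $c,d,L$.

Next we choose the train. Put $k_1=2\pi/L$ and $b=1/(dk_1^2)$, and fix an integer

$$
K>\max\{b,\ 2n,\ 36C_0^2,\ 49/\varepsilon^2\}.
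$$

A *block* consists of notches at $k_*=k_1,2k_1,\dots,Kk_1$, followed by a free wait of length $b\log q$. The train consists of $K^2$ dimmers followed by $K$ blocks. We take $T=K^{5/2}\log q$.

After the dimmers, the field is $O(q^{-K^2/2})$. For such an input, Eq. (4) shows that the $K$ notches together have derivative $\prod\mathcal G+O(q^{-K^2-K})$, with norm $O(q^{-K})$. The linear propagator of the wait has norm $q^b$. The field during the wait is $O(q^{b-K-K^2/2})$, so the nonlinear correction to the derivative of the wait is $O(q^{3b-2K-K^2})$.

Since $K>b$, the derivative of the block map $B$ is a Fourier multiplier plus $O(q^{-K^2})$. Consider this multiplier at a nonzero wavevector of the box. If some $|k_l|$ belongs to $\{k_1,\dots,Kk_1\}$, a notch makes it vanish. Otherwise some $|k_l|>Kk_1$, and it is $O(q^{-K}q^{b-K^2})$. Consequently

$$
B'(A)=p_B\Pi+O(q^{-K^2}),\qquad |p_B|\asymp q^{b-2nK}.
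\tag{12}
$$

Each block reduces the norm, so (12) applies to all of them. Its error is $o(|p_B|)$, because $K>2n$. For a dimmer, $\Pi\mathcal G=g(0)\Pi$ and $\|\mathcal G\|\le C|g(0)|$. The chain rule now gives the first condition in (9), and $T_d\le5K^2\log q$.

For the second condition, note that $B(\Pi A)$ lies in $X_q$. By (8), its nonconstant part is negligible. Hence (12) yields

$$
\|\Pi^\perp B(A)\|\le Cq^{-K^2}\|\Pi^\perp A\|+\text{negligible}.
$$

After $K$ blocks, $\delta=O(q^{-K^3})$. Since $P\le2K^{5/2}\log q$ and $K>36C_0^2$, we get $\delta e^{3C_0P}\to0$. Lemma 2 therefore applies.

By Lemma 2(a), the cycle is within $\varepsilon$ of a unit constant from time $T_d+C$ of stage 3 to the end of the period. The rest of the period occupies a fraction at most $6K^{-1/2}+o(1)<\varepsilon$. This proves (a).

By Lemma 2(b), every solution tends either to zero or to the cycle, and the second set is open. It remains to describe the first set. Near a hyperbolic fixed point of a smooth, possibly noninvertible map of a Banach space, the points whose forward orbits stay nearby form a $C^1$ manifold $W$ tangent to the stable subspace [16]. By Lemma 2(c), $W$ has real codimension two at the origin. The decaying initial fields lie in $\bigcup_j\Phi^{-j}(W)$.

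The derivative of $\Phi^j$ has dense range, by the following standard backward-uniqueness argument [17]. A nonzero functional annihilating the range would generate a solution of the adjoint equation that is initially nonzero and later vanishes. In reversed time this equation reads $v'=\bar\alpha\Delta v+E(t)v$, with $E$ bounded on $L^2$, and $v$ is smooth after the initial instant. In $L^2$ norms, the quotient $\Gamma=\|\nabla v\|^2/\|v\|^2$ satisfies

$$
\Gamma'\le-2d\frac{\|(\Delta+\Gamma)v\|^2}{\|v\|^2}+2\|E\|\frac{\|(\Delta+\Gamma)v\|}{\|v\|}\le\frac{\|E\|^2}{2d}.
$$

Since $(\log\|v\|)'\ge-d\Gamma-\|E\|$, the solution cannot vanish.

Thus $\Phi^j$ is transverse to $W$, and each preimage is a submanifold of codimension two. Baire's theorem completes (b) and (c). ∎

In an unbounded medium, finitely many notches cannot remove a continuum of unstable modes. We instead place their zeros at complex wavenumbers and use them to reshape the whole growth curve.

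**Theorem 2.** *Let $n\ge1$, $c>d>0$ and $0<I<d/c$. For every sufficiently large $q$, there are a smooth periodic $m(t)$ and a cycle of Eq. (1) with $\bar I=I+o(1)$ and*

$$
\lambda(k)\le-\frac{1-I}{4}\min\big(|k|^2,\,1/P\big)\qquad(k\in Z).
$$

*The multiplier 1 of $M(0)$ is algebraically simple, and the other multipliers of $M(0)$ have modulus at most $1/2$. With this same modulation, the cycle is nonlinearly asymptotically stable, up to phase, in every box whose side is a multiple of $2\pi/q$.*

*Proof.* Put

$$
\beta=\alpha-\frac{(c-d)I}{1-I},\qquad \beta_0=\operatorname{Re}\beta=\frac{d-cI}{1-I}>0.
$$

*The filter.* The functions $(1+x)x^je^{-\beta x}$, $j\ge0$, span a dense subspace of $C_0[0,\infty)$. Indeed, if a finite measure annihilates them, the Laplace transform of $(1+x)$ times that measure has all derivatives zero at $\beta$. The measure must then vanish.

We can thus approximate $(1+x)(e^{-x}-e^{-\beta x})/x$ within any $\varepsilon_1>0$ by $(1+x)Q_1(x)e^{-\beta x}$, with $Q_1$ a polynomial. Then $Q=1+xQ_1=\prod_{j=1}^N(1-x/x_j)$ satisfies

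$$
|Q(x)e^{-\beta x}-e^{-x}|\le\varepsilon_1\min(x,1)\qquad(x\ge0).
$$

For $\xi\in\mathbb C^n$, define

$$
H(\xi)=\prod_lQ(\xi_l^2)e^{-\beta\xi_l^2},\qquad \tilde H(\xi)=\overline{H(\bar\xi)},\qquad \Lambda=\tfrac12\big[(1+ic)H+(1-ic)\tilde H\big].
$$

For real $\xi$ we have $|\Lambda-e^{-|\xi|^2}|\le C\varepsilon_1\min(|\xi|^2,1)$. Fix $\varepsilon_1$ so small that

$$
|\Lambda(\xi)|\le1-\tfrac12\min(|\xi|^2,1)\qquad(\xi\in\mathbb R^n).
\tag{13}
$$

*The cycle.* Let $\tau=n(1+2N)\log q$. Use $2n$ dimmers, followed by $N$ notches with $k_*^2=x_j/\tau$. Then $T_d=\tau+O(\log\tau)$. Choose $T$ so that $T_b=\tau I/(1-I)$.

On $X_q$ every $\mathcal G$ equals $g(0)\Pi$. Also $\delta$ is negligible, by (8) applied to the last free interval of the train. Lemma 2 gives a cycle, which in stage 3 equals $z(t)=\varphi_t(py_*)$ up to a negligible error. With $\rho=|z|^2$, we have $\int_0^T\rho\,dt=T_b+O(1)$ and $P\sim\tau/(1-I)$. Hence $\bar I\to I$.

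*Perturbations in the train.* The derivation of (4) also applies to Eq. (3), both for $k\in Z$ and for complex $|k|\le1$. Each pulse thus acts on $(a,\tilde a)$ as $\operatorname{diag}\big(g(k),\overline{g(\bar k)}\big)\Pi+o(|g(0)|)$.

By (5), the train has norm at most $C|p|(1+\tau|k|^2)^{nN}$ for $k\in Z$. By (6), for $k=\xi/\sqrt\tau$ with $\xi$ bounded, it multiplies $\Pi a$ by $p\prod_lQ(\xi_l^2)$. It multiplies $\Pi\tilde a$ by the same expression with conjugated coefficients. The error is $o(|p|)$.

*Perturbations in stage 3.* The propagators grow at most like a power of $q$. We may therefore replace $A_*$ by $z(t)$ at negligible cost, after which the modes $k'\in k+q\mathbb Z^n$ decouple. Put $\chi=k'\cdot k'$, $a=zb_+$ and $\tilde a=\bar zb_-$. Then

$$
b_+'=-\alpha\chi b_+-\gamma\rho(b_++b_-),\qquad b_-'=-\bar\alpha\chi b_--\bar\gamma\rho(b_++b_-).
\tag{14}
$$

With $b_\pm=u\pm iv$ and $\theta=v+cu$, this becomes

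$$
u'=-\big(2\rho+(c+d)\chi\big)u+\chi\theta,\qquad \theta'=(c-d)\chi\theta-(1+c^2)\chi u.
\tag{15}
$$

Let $k$ be real. Since $\int_0^{T_d}\rho\,dt\le C$, Eq. (14) bounds the propagator up to time $T_d$ by $Ce^{-d\chi T_d}$. By (15), the quantity $(1+c^2)|u|^2+|\theta|^2$ grows at rate at most $2(c-d)\chi$, because the cross terms cancel. Moreover, $dT_d-(c-d)T_b\sim\beta_0\tau$, $|z(0)|\sim|p|$ and $|z(T)|\to1$. Therefore

$$
\|M(k)\|\le C(1+\tau|k|^2)^{nN}e^{-\beta_0\tau|k|^2/2}+o(1)\qquad(k\in Z).
\tag{16}
$$

This is at most $1/2$ once $\sqrt\tau|k|$ exceeds a fixed constant.

Now let $k=\xi/\sqrt\tau$, with $\xi$ complex and bounded. The modes $k'\ne k$ contribute negligibly. For $k'=k$, put $t_1=T_d-\sqrt\tau$. Since $\int_0^{t_1}\rho\,dt\to0$, Eq. (14) multiplies $b_+$ and $b_-$ up to time $t_1$ by $e^{-\alpha\xi\cdot\xi}$ and $e^{-\bar\alpha\xi\cdot\xi}$, with error $o(1)$.

On $[t_1,T]$ the solution of (15) stays bounded, because $\chi T=O(1)$. Thus $u'=-2\rho u+O(1/\tau)$, with $\rho\ge1/3$ for $t\ge T_d$. It follows that $u(T)=o(1)$ and $\int_{t_1}^T|u|\,dt=O(\sqrt\tau)$, and so

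$$
\theta(T)=e^{(c-d)(\xi\cdot\xi)I/(1-I)}\,\theta(t_1)+o(1).
$$

We also have $z(T)=e^{i\omega}(1+o(1))$. Combining the stages, $M(\xi/\sqrt\tau)$ converges in norm, locally uniformly in complex $\xi$, to the operator

$$
(a,\tilde a)\mapsto\tfrac12\big[(c-i)H\,\Pi a+(c+i)\tilde H\,\Pi\tilde a\big]\,(i,-i).
$$

This operator has rank at most one, and its only possible nonzero eigenvalue is $\Lambda(\xi)$.

*The spectrum.* On a small complex ball about $\xi=0$, the operator $M$ therefore has a simple analytic eigenvalue $\Lambda_q\to\Lambda$. The rest of its spectrum lies in $|s|\le1/2$. Phase invariance gives $\Lambda_q(0)=1=\Lambda(0)$, and $\Lambda_q$ is even because $A_*$ is even. Hence $\Lambda_q-\Lambda$ vanishes to second order, and the Schwarz lemma gives $|\Lambda_q-\Lambda|\le o(1)|\xi|^2$.

On the remaining bounded set of real $\xi$, the resolvent formula (10) gives $\operatorname{spr}M\le|\Lambda|+o(1)$. Together with (13) and (16), this proves

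$$
\operatorname{spr}M(k)\le1-\tfrac13\min(\tau|k|^2,1)\qquad(k\in Z),
$$

which implies the stated bound on $\lambda$.

In a box, the complexified linearization is a direct sum of finitely many $M(k)$. After removing the simple phase multiplier, the derivative of $\hat\Phi$ has spectral radius below one. So $\hat\Phi$ is a local contraction in an equivalent norm. ∎

Theorem 1 gives almost full intensity, while Theorem 2 does not. Some loss is necessary on the line, even for a potential of arbitrary shape and strength.

**Theorem 3.** *Let $n=1$ and $c>d>0$. There are $q_0,\eta>0$, depending only on $c$ and $d$, with the following property. Let $V(x,t)$ in Eq. (1) be any smooth real potential, periodic in time and of spatial period $2\pi/q$ with $q\ge q_0$. Then every cycle with $\lambda(k)\le0$ for all real $k$ has $\bar I\le1-\eta$.*

*Proof.* Here $\|\cdot\|$ is the normalized $L^2$ norm on one cell, $q\ge1$, and constants depend only on $c,d$. For the cycle $A$, put

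$$
\mathcal D(t)=d\|A_x\|^2+\big\|1-|A|^2\big\|^2.
$$

By (11), the time average of $\mathcal D$ is $1-\bar I$. Also $\sup_x|A|^2\le C(1+\mathcal D)$.

Let $\mathbf a=(a,\tilde a)$ solve (3) with complex $|k|\le1$, and put $\mathbf b=(\langle\bar Aa\rangle,\langle A\tilde a\rangle)$. The potential cancels from the equation for $\mathbf b$:

$$
\mathbf b'=\mathcal L(k)\mathbf b+\mathbf r,\qquad 
\mathcal L(k)=-\begin{pmatrix}\alpha k^2+\gamma&\gamma\\ \bar\gamma&\bar\alpha k^2+\bar\gamma\end{pmatrix}.
$$

Integration by parts shows that the first component of $\mathbf r$ is

$$
-2d\langle\bar A_xa_x\rangle-2ik\alpha\langle\bar A_xa\rangle+\big\langle(1-|A|^2)\big[(2\gamma+\bar\gamma)\bar Aa+\gamma A\tilde a\big]\big\rangle,
$$

and the second is analogous. Hence $|\mathbf r|\le C\sqrt{\mathcal D}\|\mathbf a_x\|+C(\sqrt{\mathcal D}+\mathcal D)\|\mathbf a\|$.

The potential also drops out of the energy estimate

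$$
(\|\mathbf a\|^2)'\le-d\|\mathbf a_x\|^2+C(1+\mathcal D)\|\mathbf a\|^2.
$$

If $\mathcal D$ is below a small fixed constant, then $|\Pi A|\ge1/2$ and $\|A\|\le2$. Poincaré's inequality then gives $\|\mathbf a\|^2\le C|\mathbf b|^2+Cq^{-2}\|\mathbf a_x\|^2$. Otherwise $\|\mathbf a\|^2\le C\mathcal D\|\mathbf a\|^2$. In both cases, for $q\ge q_0$,

$$
(\|\mathbf a\|^2)'\le-\tfrac d2\|\mathbf a_x\|^2-2\|\mathbf a\|^2+C|\mathbf b|^2+C\mathcal D\|\mathbf a\|^2.
$$

Fix a small $k_0$. For $|k|\le k_0$, the matrix $\mathcal L(k)$ has the analytic eigenvalue $\lambda_0(k)$ of Eq. (2), with $\operatorname{Re}\lambda_0\ge-1$, and a second eigenvalue near $-2$. Let $|\cdot|_k$ be the Euclidean norm in its eigenbasis, which is uniformly equivalent to $|\cdot|$. For $0<\sigma\le1$, set $\mathcal E=|\mathbf b|_k^2+\sigma\|\mathbf a\|^2$.

Young's inequality absorbs the term $C|\mathbf b|\sqrt{\mathcal D}\|\mathbf a_x\|$ into the dissipation, at a cost of $C\mathcal D|\mathbf b|^2/\sigma$. It also gives $\sqrt{\mathcal D/\sigma}\le\sigma+\mathcal D/\sigma^2$. We obtain

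$$
\mathcal E'\le\big(2\operatorname{Re}\lambda_0(k)+C\sigma+C\mathcal D/\sigma^2\big)\mathcal E.
$$

Averaging in time and optimizing in $\sigma$ yields

$$
\psi(k):=\lambda(k)-\operatorname{Re}\lambda_0(k)\le C(1-\bar I)^{1/3}\qquad(|k|\le k_0).
$$

By Vesentini's theorem, the logarithm of the spectral radius of an analytic operator-valued function is subharmonic [18]. Hence $\psi$ is subharmonic. Phase invariance gives $\psi(0)\ge0$.

Stability and Eq. (2) give $\psi\le-c_1$ on the real segment $[k_0/2,k_0]$, for some $c_1>0$. Let $h_0>0$ be the harmonic measure of this segment in the slit disc, seen from the origin. The two-constants theorem [18] gives

$$
0\le\psi(0)\le C(1-\bar I)^{1/3}-h_0c_1.
$$

Thus $1-\bar I\ge(h_0c_1/C)^3$. ∎

These results have limitations. The case $d=0$, which the simulations in [8,10] include, is not covered, because diffusion is needed to remove the diffracted sidebands. Our cycles pass through a dark interval in every period, so they are not continuous waves. The pulses have amplitude $O(q^2)$, and we have not estimated how large $q$ must be. Noise injected continuously can be amplified during the bright interval by a power of $q$. In the unbounded medium, the stability we prove is spectral.

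In summary, one scalar modulation with no feedback suppresses both MI and turbulence in every 1D or 2D periodic box, for all $c$ and all $d>0$, at an arbitrarily small cost in duty cycle. On the line, for $c>d$ and large $q$, the supremum of the stabilizable mean intensity lies between $d/c$ and $1-\eta$. Its exact value remains open. The two parameters of each pulse also provide a small search space in which learning methods such as [10] could look for versions with moderate $q$.

## Data Availability Statement

The work is analytical. It uses no datasets or simulations.

## References

1. V. E. Zakharov and L. A. Ostrovsky, Physica D **238**, 540 (2009).
2. I. S. Aranson and L. Kramer, Rev. Mod. Phys. **74**, 99 (2002).
3. A. M. Rubenchik, S. K. Turitsyn, and M. P. Fedoruk, Opt. Express **18**, 1380 (2010).
4. M. E. Bleich and J. E. S. Socolar, "Controlling spatiotemporal dynamics with time-delay feedback," arXiv:chao-dyn/9601006.
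5. K. A. Montgomery and M. Silber, "Feedback control of traveling wave solutions of the complex Ginzburg Landau equation," arXiv:nlin/0308021.
6. J. Kalantarova and T. Özsarı, "Finite-parameter feedback control for stabilizing the complex Ginzburg-Landau equation," arXiv:1705.04623.
7. X. Zeng and C. Zhang, "Small-time approximate controllability for the nonlinear complex Ginzburg-Landau equation with bilinear control," arXiv:2512.22512.
8. S. Kumar, R. Herrero, M. Botey, and K. Staliunas, Sci. Rep. **5**, 13268 (2015).
9. S. Kumar, R. Herrero, M. Botey, and K. Staliunas, Phys. Rev. E **94**, 010202 (2016).
10. N. Kalmykov, R. Zagidullin, O. Rogov, S. Rykovanov, and D. V. Dylov, "Suppressing modulation instability with reinforcement learning," arXiv:2404.04310.
11. M. Edwards, B. Benton, J. Heward, and C. W. Clark, "Momentum-space engineering of gaseous Bose-Einstein condensates," arXiv:1009.0759.
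12. T. Zhu *et al.*, "Plasmonic computing of spatial differentiation," Nat. Commun. **8**, 15391 (2017).
13. W. R. Sooy, Appl. Phys. Lett. **7**, 36 (1965).
14. M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).
15. R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, 2nd ed. (Springer, 1997), Chaps. III and IV.
16. M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583 (Springer, 1977), Sec. 5.
17. J.-M. Ghidaglia, "Some backward uniqueness results," Nonlinear Anal. **10**, 777 (1986).
18. T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Secs. 4.3 and 6.4.
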